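# Expected Termination Time in Stochastic Games with Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expected time until a counter reaches zero in Markov decision processes (MDPs) and stochastic games with counters. For one counter, we show that finiteness of the value is decidable and that the value can be approximated, even if the players move simultaneously. For turn-based games the approximation takes exponential time, which answers a question of Brázdil, Kučera, Novotný and Wojtczak. For several counters these problems are undecidable, although the model has no zero tests. Finiteness of the worst-case expected termination time of an MDP with six counters is $\Sigma^0_2$-complete, as for general probabilistic programs, and a finite value cannot be approximated within any constant factor. For turn-based games, three counters suffice to rule out approximation. With ten counters, it is undecidable whether the expected termination time of an MDP is linear.

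## 1 Introduction

Finite automata with counters and random choice are used to model queues, energy stores, and probabilistic programs over integer variables. A basic quantity in all these settings is the time $T$ until some counter is exhausted. In this paper we ask when its expectation can be computed. A *$d$-counter game* is played by Max and Min on a finite graph whose edges change each of $d$ counters by at most one. In every round both players choose an action, and the two actions determine the distribution of the next edge. The counters are never tested, and the play ends when one of them reaches zero. Max wants $\mathbb E(T)$ to be large and Min wants it to be small.

Two special cases have been studied. Brázdil, Kučera, Novotný and Wojtczak [11] considered one counter and only the player Min. They showed that finiteness of the value is decidable and that the value can be approximated in exponential time, and they asked whether this extends to games.

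The other case has any number of counters and only the player Max. Such systems are called *VASS MDPs*, after vector addition systems with states, and their value bounds the expected running time of a nondeterministic probabilistic program. Brázdil, Chatterjee, Kučera, Novotný and Velan [8] showed that linear growth of this value is decidable in polynomial time, provided that the maximal end components are arranged acyclically. Without randomness, linear termination is decidable for all VASS [9], and so is the existence of a strategy that avoids termination in a game with any number of counters [10]. Our results are the following.

- ***With one counter, the value can be approximated in all games.*** Finiteness is decidable in polynomial space. The value and a strategy for Min can be computed up to any error $\varepsilon>0$, in exponential time for turn-based games and in doubly exponential time for simultaneous moves.

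- ***With several counters, the expected termination time is uncomputable, even for one player.*** For VASS MDPs with six counters, finiteness of the value is $\Sigma^0_2$-complete, and a value promised to be finite cannot be approximated within any constant factor. Inapproximability also holds for turn-based games with three counters. For VASS MDPs with ten counters, it is undecidable whether the value grows linearly or is infinite. Thus the decidability result of [8] does not extend to all VASS MDPs.

We now outline the proofs. The method of [11] compares every strategy with one that ignores the counter and is found by linear programming. With simultaneous moves we cannot rely on such strategies, which fail already for the average payoff in the Big Match [6]. In Section 3 we use a finite system of equations with a real parameter $x$, in which a counter change by $k$ multiplies the future cost by $1+k/x$. Its solution is semi-algebraic in $x$ and therefore varies slowly. Taking $x$ to be the current counter value gives an approximate solution of the Bellman equation at all high counter values. The remaining configurations form a finite game.

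The lower bounds (Section 4) start from the fact that a VASS can multiply a counter by a constant $\mu$ only *weakly*: the result may be too small, and the system cannot detect this. Probability supplies the missing reference. If the play continues with probability $1/\mu$ after the multiplication, the expected content of the counter is preserved exactly when the multiplication was complete. We store the counters of a Minsky machine as logarithms of ratios between such contents. A false claim about a test then forces an incomplete multiplication and costs a constant factor. Restarting the machine at the critical rate turns this factor into the difference between a divergent and a convergent series.

Games with two counters remain open. So do MDPs with several counters in which Min is the only player.

**Related work:** The termination *probability* of turn-based one-counter games is approximable [7]. Comparing the optimal expected termination time of a one-counter MDP with a threshold is at least as hard as the Positivity problem [19], and optimal strategies for avoiding termination can be aperiodic [14]. Expected total rewards in recursive games are studied in [13]. For VASS MDPs, the papers [2, 1] develop asymptotic estimates that hold with high probability. For general probabilistic programs, finiteness of the expected running time is $\Sigma^0_2$-complete [16].

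Several ingredients of our proofs are known. The slow variation of discounted values goes back to Bewley and Kohlberg [4] and Mertens and Neyman [17]. Weak multiplication was used for undecidability by Rabin and Hack [15]. That it can outweigh geometrically decreasing probabilities was observed in [8].

## 2 Preliminaries

We write $\|\mathcal G\|$ for the encoding size of a game $\mathcal G$, and $\mathrm{poly}$ for a fixed polynomial in $\|\mathcal G\|$, which may differ between occurrences.

**Definition 1.** A *$d$-counter game* has a finite set $Q$ of control states and a set of edges $E\subseteq Q\times\{-1,0,1\}^d\times Q$. In each $q\in Q$, Max and Min have finite non-empty sets of actions. Each pair $(a,b)$ of such actions determines a rational distribution $P_{q,a,b}$ on the edges leaving $q$. The game is *turn-based* if in every state at most one player has several actions. It is a *VASS MDP* if Min always has just one action.

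**Strategies and Termination Time.** A *configuration* $q(v)$ consists of a control state and a vector $v$ of non-negative integers. It is *terminal* if some entry of $v$ is zero. The edge $(q,k,r)$ leads from $q(v)$ to $r(v+k)$. A *strategy* maps finite histories to distributions over the player's actions. Let $T$ be the number of transitions until the first terminal configuration, and put
$$\mathrm{Val}(q(v))=\sup_\sigma\inf_\pi \mathbb E^{\sigma,\pi}_{q(v)}(T),$$
where $\sigma$ ranges over the strategies of Max and $\pi$ over those of Min. A strategy of Min is *$\varepsilon$-optimal* if it guarantees $\mathbb E(T)\le \mathrm{Val}+\varepsilon$. The *termination complexity* is $\mathcal L(n)=\max_q\mathrm{Val}(q(n,\dots,n))$.

**Ranking Functions.** For numbers $z_e\in\mathbb R\cup\{\infty\}$ indexed by the edges leaving $q$, let
$$\mathrm{val}_q[z]=\min_\beta\max_a\sum_{b,e}\beta(b)\,P_{q,a,b}(e)\,z_e ,$$
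where $\beta$ ranges over the mixed actions of Min and $0\cdot\infty=0$. Call an action of Min *safe* if, whatever Max plays, it avoids the edges with $z_e=\infty$. Then $\mathrm{val}_q[z]$ is the value of the matrix game restricted to the safe actions, or $\infty$ if there are none. The map $\mathrm{val}_q$ is monotone, and it commutes with adding a constant and with multiplying by a positive constant.

Inside $\mathrm{val}_q[\cdot]$, the letters $k$ and $r$ always refer to the edge $(q,k,r)$. We put $\mathcal Bf(q(v))=\mathrm{val}_q[f(r(v+k))]$. A *ranking function* is a map $f$ from configurations to $[0,\infty]$ with $f\ge1+\mathcal Bf$ in all non-terminal configurations. The next lemma is standard.

**Lemma 2.** For every ranking function $f$, Min guarantees $\mathbb E(T)\le f$ by always playing a minimizer in $\mathcal Bf$. The function $\mathrm{Val}$ is the least ranking function. It is monotone in the counters and satisfies $\mathrm{Val}=1+\mathcal B\,\mathrm{Val}$ in non-terminal configurations. It is the increasing limit of the values $V_t$ for the payoff $\min(T,t)$.

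*Proof.* Under the stated strategy, $\mathbb E(\min(T,t))\le f$ by induction on $t$. We have $V_0=0$, and $V_{t+1}=1+\mathcal BV_t$ in non-terminal configurations, so each $V_t$ is monotone in the counters. The set of mixed actions is compact, so $\mathrm{val}_q$ commutes with increasing limits. Hence $V=\lim_tV_t$ satisfies $V=1+\mathcal BV$. Min guarantees $V$, and Max can guarantee each $V_t$, so $V=\mathrm{Val}$. ∎

**Real Algebra.** We use the following results.

**Fact 3** ([3, Chapters 13 and 14], [12])**.** Consider formulas over the reals with a fixed number of quantifier blocks, $n$ variables, and polynomials of bounded degree with integer coefficients of bit size $\tau$.

1. A formula with one free variable is equivalent to a quantifier-free formula with degrees at most $2^{n^{O(1)}}$ and bit sizes at most $\tau2^{n^{O(1)}}$. Hence, by Cauchy's root bound, a non-empty upward closed set defined by such a formula contains a number of at most $2^{\tau2^{n^{O(1)}}}$.
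2. Existential sentences are decidable in polynomial space. An algebraic witness can be computed in time polynomial in $\tau$ and exponential in the remaining size of the sentence.

## 3 Upper Bounds

In this section we prove the following theorem.

**Theorem 4.** Let $\mathcal G$ be a one-counter game, $q(i)$ a configuration, and $\varepsilon\le1$ a power of $1/2$.

1. Whether $\mathrm{Val}(q(i))<\infty$ is decidable in polynomial space. For turn-based games the problem is in NP.
2. If the value is finite, one can compute a rational $\nu$ with $|\nu-\mathrm{Val}(q(i))|\le\varepsilon$ and a finite description of a strategy of Min that is $\varepsilon$-optimal in $q(i)$. The running time is $((i+2)/\varepsilon)^{2^{\mathrm{poly}}}$. For turn-based games it is exponential in $\|\mathcal G\|$ and polynomial in $i$ and $1/\varepsilon$.

Fix $\mathcal G$ and let $m=|Q|$. We refer to the counter value of a configuration as its *level*.

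### 3.1 Finiteness of the value

A ranking function $f$ is *linear* if there are $s\ge0$ and $h_q\in[0,\infty]$ with $f(q(i))=si+h_q$ for all $i\ge m$. Its *parameters* are $s$, the numbers $h_q$, and its values below level $m$. The ranking condition then consists of the inequalities for the levels $1,\dots,m$, together with
$$h_q\ge1+\mathrm{val}_q[sk+h_r]\qquad(q\in Q).\tag{1}$$

**Proposition 5.** There is a linear ranking function $f$ that is finite exactly where $\mathrm{Val}$ is finite. Its finite parameters are bounded by a number $A=2^{2^{\mathrm{poly}}}$, and by $A=2^{\mathrm{poly}}$ if $\mathcal G$ is turn-based.

This implies Part 1 of Theorem 4, because $\mathrm{Val}(q(i))<\infty$ iff some linear ranking function is finite in $q(i)$. We guess which parameters are infinite. The ranking condition then becomes an existential sentence of polynomial size, with variables for the finite parameters and for the mixed actions of Min. In a turn-based game we also guess pure actions of Min, which leaves a linear program.

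*Proof of Proposition 5.* Let $F_j=\{q\mid\mathrm{Val}(q(j))<\infty\}$. These sets decrease, so $F_n=F_{n+1}$ for some $n\le m$. Let $j\ge n$ and $q\in F_j$. From $q(j+1)$, Min can imitate his optimal strategy from $q(j)$ until level $n+1$ is reached. The control state then lies in $F_n=F_{n+1}$, and he can finish in bounded expected time. Hence $F_j$ is the same set $F$ for all $j\ge m$.

If $F$ is empty, take $s=1$ and $h\equiv\infty$. Otherwise let $\mathcal G_F$ be the game on $F$ in which Min uses only actions that surely keep the play in $F$. From $q\in F$, Min can play optimally for $q(m+1)$ until the counter has dropped by one. This play stays in $\mathcal G_F$ and takes expected time at most $c=\max_{q\in F}\mathrm{Val}(q(m+1))$.

Let Min repeat this forever, with the counter ranging over $\mathbb Z$, and let $\tau_n$ be the end of the $n$-th descent. By Fatou's lemma, $Z=\liminf_n\tau_n/n$ has expectation at most $c$. The limit inferior of the average counter change is at most $-1/Z$. By Jensen's inequality its expectation is at most $-1/c$, against every strategy of Max.

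Define $\Lambda:\mathbb R^F\to\mathbb R^F$ by $\Lambda(y)_q=\mathrm{val}_q[k+y_r]$, evaluated in $\mathcal G_F$. The theorem of Mertens and Neyman [17] states that $g=\lim_t\Lambda^t(0)/t$ exists, and that for every $\delta>0$ Max can make the expected limit inferior of the average counter change from $q$ at least $g_q-\delta$. So $g_q\le-1/c$ on $F$, and $\Lambda^s(0)\le-1$ for some integer $s\ge 1$. The componentwise minimum
$$y=\min_{0\le j<s}\bigl(\Lambda^j(0)+j/s\bigr)$$
satisfies
$$\Lambda(y)+1/s\ \le\ \min_{1\le j\le s}\bigl(\Lambda^j(0)+j/s\bigr)\ \le\ y.$$
Therefore (1) holds with $h_q=s(y_q-\min y)$ on $F$ and $h_q=\infty$ elsewhere.

In all cases $f_0(q(i))=si+h_q$ is a ranking function. Choose a constant $c'$ that bounds its finite values on level $m$. Let $f=f_0$ on the levels $\ge m$, and $f=\min(f_0,\mathrm{Val}+c')$ below. We have $f\le f_0$ everywhere and $f\le\mathrm{Val}+c'$ on the levels $\le m$. So $f$ is a ranking function, and it is finite exactly where $\mathrm{Val}$ is.

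Finally, fix the set of infinite parameters of $f$. The numbers that bound the finite parameters of some linear ranking function with this set form a non-empty upward closed set. It has an existential definition of polynomial size, so Fact 3 gives $A$. For turn-based games, take a basic solution of the linear program. ∎

From now on $f$, $F$ and $A\ge m$ are as in this proof. Every finite value satisfies $\mathrm{Val}(q(i))\le A(i+1)$.

### 3.2 Approximating the value

For a real $x\ge2A$, consider the system
$$u_q=1+\mathrm{val}_q\bigl[(1+k/x)\,u_r\bigr]\qquad(q\in F),\tag{2}$$
where $u_r=\infty$ for $r\notin F$.

**Proposition 6.** System (2) has a unique solution $u(x)\in[0,\infty)^F$. For every $\eta\le1/8$ that is a power of $1/2$, there are a level $N\ge1/\eta$ and a strategy $\pi$ of Min such that, for all $q\in F$:

- (A) $\mathrm{Val}(q(N))\ge(1-2\eta)\,u_q(N)$;
- (B) from $q(N)$, the strategy $\pi$ guarantees $\mathbb E(T)\le(1+3\eta)\,u_q(N)$.

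One can take $N=\eta^{-2^{\mathrm{poly}}}$, and $N=2^{\mathrm{poly}}/\eta^2$ if $\mathcal G$ is turn-based.

We first derive Part 2 of Theorem 4. Let $\eta$ be the largest power of $1/2$ not exceeding $\varepsilon/(16A(i+1))$, so that $N>i$. By bisection and Fact 3, compute rationals $R_q$ with
$$(1+3\eta)u_q(N)\le R_q\le(1+4\eta)u_q(N).$$
By (A), $R_q\le(1+8\eta)\mathrm{Val}(q(N))$.

Let $\mathcal G_N$ be the finite game on the configurations of finite value with levels $0,\dots,N$. Min uses only actions that stay among these configurations. Each transition costs $1$, and the play stops at cost $0$ on level $0$ and at cost $R_q$ in $q(N)$. The value $\tilde V$ of $\mathcal G_N$ satisfies
$$\mathrm{Val}\le\tilde V\le(1+8\eta)\mathrm{Val}\le D,\qquad\text{where } D=2A(N+1).$$
The first inequality follows from (B). The second holds because $(1+8\eta)\mathrm{Val}$ is a ranking function that dominates the stopping costs.

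Run value iteration in $\mathcal G_N$, starting from $0$ on the inner levels. The iterates stay below $\tilde V$. If an iterate is at least $\theta\tilde V$ with $\theta\le1$, then on the inner levels the next one is at least
$$1+\theta(\tilde V-1)\ \ge\ \bigl(\theta+(1-\theta)/D\bigr)\tilde V.$$
So $t=O(D\log(D/\eta))$ iterations reduce the error to $\eta/2$. Each iteration solves at most $mN$ matrix games by linear programming. We round their values to precision $\eta/(2t)$, and these errors at most add up. The result $W$ satisfies $|W-\tilde V|\le\eta$. For $i\geq 1$ we have $\mathrm{Val}(q(i))\ge 1$, so $\nu=W(q(i))$ has error at most $9\eta\,\mathrm{Val}(q(i))\le\varepsilon$. The case $i=0$ is trivial.

Let Min play minimizers in $\mathcal BW$ until level $N$ is reached, and then switch to $\pi$. Before the switch, each transition lowers $\tilde V$ by at least $1-2\eta$ in expectation. Hence
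$$\mathbb E(T)\le\frac{\tilde V(q(i))}{1-2\eta}\le(1+16\eta)\mathrm{Val}(q(i))\le\mathrm{Val}(q(i))+\varepsilon .$$
The strategy $\pi$ will be described by $f$, by system (2), and by one threshold. The time bounds follow from those on $A$ and $N$.

*Proof of Proposition 6.* Put $\bar u_q=2(sx+h_q)\le4Ax$. Since $x\ge2A$,
$$(1+k/x)\,\bar u_r\le2(sx+sk+h_r)+1 .$$
By (1), the right-hand side of (2) at $\bar u$ is at most $\bar u$. Iteration from $0$ therefore converges to a solution $u\le\bar u$. Its least entry $\mu$ satisfies $\mu\ge1+(1-1/x)\mu$, so
$$x\le u_q(x)\le4Ax.\tag{3}$$
Suppose $u'$ is another solution and $\lambda=\max_qu'_q/u_q>1$. Then $u'_q\le1+\lambda(u_q-1)<\lambda u_q$ for all $q$, a contradiction. By symmetry the solution is unique.

The function $\omega_q(x)=u_q(x)/x$ is semi-algebraic and bounded. Its Puiseux expansion at infinity gives $\omega_q'(x)=O(x^{-1-\delta})$ for some $\delta>0$. Hence there is an integer $N_0\ge2A$ such that
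$$(x+1)\,|\omega_q(x+1)-\omega_q(x)|\le\eta\qquad\text{for all }q\in F\text{ and all real }x\ge N_0.\tag{4}$$
Condition (4) is a universal formula in $N_0$. It has polynomially many variables and coefficients of bit size $2^{\mathrm{poly}}+\log(1/\eta)$. By Fact 3 we may take $N_0=\eta^{-2^{\mathrm{poly}}}$. Appendix A.1 shows that $N_0=2^{\mathrm{poly}}/\eta$ suffices for turn-based games.

Define $U(q(j))=u_q(j)$ for $j\ge N_0$. For $j>N_0$ and $r\in F$, inequality (4) gives
$$\bigl|U(r(j+k))-(1+k/j)\,u_r(j)\bigr|=(j+k)\,|\omega_r(j+k)-\omega_r(j)|\le\eta.\tag{5}$$
Put $N=4AN_0/\eta$, start in $q(N)$, and let $\tau$ be the first time at level $N_0$. By (3), $4AN_0\le\eta\,u_q(N)$.

*Part (B).* Until time $\tau$, the strategy $\pi$ plays a minimizer in (2), with $x$ equal to the current level. Afterwards it follows $f$. By (2) and (5), each transition before $\tau$ lowers $U$ by at least $1-\eta$ in expectation. So
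$$\mathbb E(T)\le\frac{u_q(N)}{1-\eta}+A(N_0+1)\le(1+3\eta)\,u_q(N).$$

*Part (A).* Let Min play his optimal strategy. Before time $\tau$ it uses only actions of $\mathcal G_F$, and $\mathbb E(\tau)\le\mathrm{Val}(q(N))<\infty$. Let Max play optimally in the matrix games of (2), again with $x$ equal to the current level. Each transition before $\tau$ now lowers $U$ by at most $1+\eta$ in expectation. Stopping at $\min(\tau,t)$ and using (3), we get
$$u_q(N)\le(1+\eta)\,\mathbb E(\tau)+4AN_0+4A(N+t)\,\mathbb P(\tau>t).$$
The last term tends to $0$ because $\mathbb E(\tau)$ is finite. Thus $(1-\eta)u_q(N)\le(1+\eta)\mathrm{Val}(q(N))$, which implies (A). ∎

## 4 Lower Bounds

We now show that Theorem 4 fails for several counters.

**Theorem 7.**

1. For VASS MDPs with six counters, the problem whether a given configuration has finite value is $\Sigma^0_2$-complete.
2. Let $\lambda>1$. There is no algorithm which, given a VASS MDP with six counters and a configuration of finite value, returns a number between $\mathrm{Val}/\lambda$ and $\lambda\,\mathrm{Val}$. The same holds for turn-based games with three counters.
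3. For VASS MDPs with ten counters, it is undecidable whether $\mathcal L(n)=O(n)$. This holds even under the promise that otherwise $\mathcal L(2)=\infty$.

All hardness results hold for systems in which every random choice is a fair coin and all strategies terminate almost surely.

Non-terminal configurations have value at least $1$, so Part 2 also excludes approximation up to any absolute error. We treat six counters here. Part 3 is proved in Appendix A.2, and the case of three counters in Appendix A.3. The letter $C$ denotes absolute constants, which may differ between occurrences.

### 4.1 Weak multiplication and guards

**Machines.** We reduce from two-counter machines [18]. Such a machine starts with $c_1=c_2=0$. An instruction increments $c_j$, halts, or is a *test*: if $c_j=0$ it jumps to one label, and otherwise it decrements $c_j$ and jumps to another. We also allow an instruction that chooses between two labels by a fair coin. We assume that the machine empties both counters before halting.

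In our simulations Max resolves the tests. He chooses between the operation "assert $c_j\le0$" and the two operations "decrement $c_j$; assert $c_j\ge0$". Operations are evaluated over $\mathbb Z$, and a false assertion does not block the run. The correct choice makes the assertion true, and the wrong one makes it false. So the operations follow the computation of the machine up to the instruction containing the first false assertion.

**Tokens and Lotteries.** A counter of value $z$ is said to hold $z-1$ *tokens*. The play thus ends when a token is taken from an empty counter. A transition that moves many tokens abbreviates a path of unit updates, with the decrements first. A *lottery* is a random choice with dyadic probabilities, implemented by fair coins. The *sink* is a state whose only transition is a loop that decrements the first counter.

**Registers and Steps.** A *register* $R$ is a pair of counters, called its input and its output. Its *content* $X_R$ is the total number of tokens in the two. A *recipe* takes one token from the input of each of certain registers and adds fixed numbers of tokens to some outputs.

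A *step* consists of two consecutive states of Max. The first has a loop for each recipe of the step. The second has, for each register, a loop that moves one token from the output to the input. Max leaves each state when he wishes. We use two main kinds of steps.

- A *plain step* with multipliers $\mu_R\in\{1,16,256\}$ has the recipe $R\to\mu_RR$ for every register $R$.
- The *guarded step* $[R\le S]$ is the plain step with all multipliers $16$, except that the recipe $R\to16R$ is replaced by $R+S\to16R+16S$.

**Lemma 8.** Suppose a plain or guarded step changes the contents from $X$ to $X'$.

1. The step takes at most $C(1+\sum_RX_R)$ transitions, and $X_R\le X'_R\le\mu_RX_R$ for all $R$.
2. In the step $[R\le S]$ we also have $X'_R\le X_R+16X_S$.
3. Suppose all tokens start in the inputs, and that $X_R\le X_S$ if the step is $[R\le S]$. Then Max can multiply every content by its multiplier and end with all tokens in the inputs.

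*Proof.* Recipes never add to an input, so at most $X_R$ applications take a token of $R$. This gives 1. In $[R\le S]$, the only recipe that produces tokens of $R$ takes a token of $S$, which gives 2. For 3, Max uses up all input tokens, starting with the joint recipe if there is one, and then empties the outputs. ∎

### 4.2 Six counters

**Proposition 9.** Let $M$ be a two-counter machine that halts with probability $p$, and let $\gamma$ be $1$ or of the form $1-2^{-n}$. One can construct a VASS MDP with six counters and a state $q_0$ such that
$$\sum_{j\ge0}(\gamma p)^j\ \le\ \mathrm{Val}(q_0(2,\dots,2))\ \le\ \frac{C}{1-\gamma(1+p)/2},$$
where the right-hand side is read as $\infty$ if $\gamma=p=1$.

Let us see how this implies the claims about six counters. For $\gamma=1$, the value is infinite iff $p=1$. A two-counter machine can choose $n\ge1$ with probability $2^{-n}$ and then simulate a given Turing machine on input $n$. It halts with probability $1$ iff the Turing machine halts on all these inputs, which is a $\Pi^0_2$-complete property. So finiteness of the value is $\Sigma^0_2$-hard. It belongs to $\Sigma^0_2$ because it says that some integer bounds all the computable rationals $V_t$ of Lemma 2.

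For Part 2, let $M$ use no coins and let $\gamma=1-2^{-n}$. The value is then finite. It is at least $2^n$ if $M$ halts, and at most $2C$ otherwise. If $2^n>2C\lambda^2$, an approximation within the factor $\lambda$ decides the halting problem.

*Proof of Proposition 9.* We use three registers $R_0,R_1,R_2$ with contents $X_0,X_1,X_2$. A faithful simulation maintains $X_j=16^{c_j}X_0$ for $j=1,2$.

*Construction.* The play proceeds in *rounds*, each simulating one run of $M$. A round begins in $q_0$ with the *opening step*, whose only recipe is
$$R_0+R_1+R_2\ \to\ 16R_0+16R_1+16R_2 .$$
Its multipliers are all $16$. Lemma 8(1) holds for this step too, and $X'_j\le X_j+16\min_lX_l$. The operations of $M$ are then simulated as follows.

| Operation | Step |
|---|---|
| increment $c_j$ | plain, with multiplier $256$ for $R_j$ and $16$ for the other two registers |
| decrement $c_j$ | plain, with multiplier $16$ for $R_j$ and $256$ for the other two registers |
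| assert $c_j\le0$ | $[R_j\le R_0]$ |
| assert $c_j\ge0$ | $[R_0\le R_j]$ |
| coin | plain, with all multipliers $16$, followed by a fair coin |

After every step with multipliers $\mu_0,\mu_1,\mu_2$, a lottery lets the play continue with probability $1/(\mu_0\mu_1\mu_2)$. Otherwise the play enters the sink, except after the opening step, when it enters the *odometer* described below. When $M$ halts, a new round starts with probability $\gamma$, and otherwise the play enters the sink. This last lottery takes at most two coin tosses on average.

In the odometer, the control state stores a direction for each of $R_0$ and $R_1$, initially from input to output. Max has three moves:

1. move one token of $R_0$ in its direction;
2. move one token of $R_1$ in its direction, and reverse the direction of $R_0$;
3. remove one token from the input of $R_2$, and reverse the direction of $R_1$.

Before the play ends, move 3 can be made at most $X_2$ times, move 2 at most $(X_2+1)X_1$ times, and move 1 at most $((X_2+1)X_1+1)X_0$ times. So the odometer terminates within $(X_0+1)(X_1+1)(X_2+1)$ transitions. If all tokens start in the inputs, Max can make it last at least $X_0X_1X_2$ transitions.

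Every step has bounded length and is followed by a lottery, so all strategies terminate almost surely. Let $\Pi_j$ be the product $X_0X_1X_2$ at the start of round $j\ge0$, with $\Pi_j=0$ if that round is not reached.

*Lower bound.* By monotonicity we may start with one token in each input and none in the outputs. Max resolves all tests correctly and multiplies completely, as Lemma 8(3) allows. Since $M$ empties its counters before halting, the three contents are equal at the start of each round. So the opening step is complete as well.

Each step multiplies $X_0X_1X_2$ by $\mu_0\mu_1\mu_2$, and the following lottery continues with the reciprocal probability. Hence $\mathbb E(\Pi_j)=(\gamma p)^j$. Once round $j$ has started, it enters the odometer with probability at least $1/2$, and the odometer then lasts at least $16^3\Pi_j$ transitions. Summing over $j$ gives the lower bound.

*Upper bound.* Fix any strategy of Max, and put
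$$J=(X_0+1)(X_1+1)(X_2+1)-X_0X_1X_2 .$$
Regard $J$ as $0$ after the play has entered the sink or the odometer. Every monomial of $J$ misses some register, and all multipliers are at least $16$. So a step together with its lottery divides the expectation of $J$ by at least $16$.

A step, with the lotteries and the possible stay in the sink that follow it, takes expected time at most $CJ$, where $J$ is measured at its start. An odometer entered in round $j$ takes time at most $16^3(\Pi_j+J)$. Therefore
$$\mathbb E(T)\le C+C\sum_{j\ge0}\mathbb E(\Pi_j).$$
Since $\Pi_0=8$, it remains to prove
$$\mathbb E(\Pi_{j+1})\le\gamma\,\frac{1+p}{2}\,\mathbb E(\Pi_j).\tag{6}$$

Fix the history up to the start of round $j$, the private random choices of Max, and the infinite sequence of coins that $M$ would use in this round. There is then a unique play of the round on which all lotteries continue. If it does not reach the halting instruction, then $\Pi_{j+1}=0$. So suppose it does.

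Define the *efficiency* of a register $R$ in a step as $X'_R/(\mu_RX_R)\le1$. Let $\rho$ be the product of the efficiencies of all registers in all steps of this play. The conditional expectation of $\Pi_{j+1}$ is exactly $\gamma\rho\,\Pi_j$.

We claim that *if $\rho>1/2$, then all assertions in this play are true.* Indeed, every partial product of the efficiencies then lies in $(1/2,1]$. In the opening step, $R_l$ has efficiency at most
$$\frac1{16}+\frac{\min(X_0,X_1,X_2)}{X_l}.$$
So at the start of the round any two contents differ by a factor of less than $3$.

Consider a later step, and let $c_1,c_2$ be the integers produced by the preceding operations of the round. The multipliers have changed $X_l/X_0$ by the factor $16^{c_l}$, and the efficiencies have changed it by a factor between $1/2$ and $2$. So $X_l/X_0$ is within a factor $6$ of $16^{c_l}$. If this step is a false assertion $[R\le S]$, it follows that $X_S/X_R\le6/16$. By Lemma 8(2), the efficiency of $R$ is then at most $1/16+6/16<1/2$. This contradiction proves the claim.

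Thus $\rho>1/2$ is possible only if $M$ really halts on the fixed sequence of coins. This event has probability $p$ and is independent of everything else we fixed. Averaging bounds the conditional expectation of $\Pi_{j+1}$ by $\gamma\,(p+(1-p)/2)\,\Pi_j$, which gives (6). ∎

## A Appendix

### A.1 The bound on $N_0$ for turn-based games

We follow the argument for Blackwell optimality [5]. Fixing a pure action in each state of $\mathcal G_F$ turns (2) into a linear system $u=\mathbf 1+P(x)u$. The entries of $P(x)$ are non-negative and affine in $1/x$.

If $\det(I-P(x))$ is not identically zero, Cramer's rule gives a solution consisting of rational functions of polynomial degree, with integer coefficients of polynomial bit size. The conditions that the determinant is non-zero, that this solution is non-negative, and that the fixed actions are optimal in (2) are sign conditions on polynomials of the same kind. By Cauchy's bound, some $x_1=2^{\mathrm{poly}}\ge2A$ exceeds the real roots of all the non-zero polynomials that arise, for all choices of actions.

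Choose actions that are optimal at $x_1$. Since $u(x_1)$ is positive and $P(x_1)u(x_1)<u(x_1)$, the spectral radius of $P(x_1)$ is less than $1$. So all the sign conditions hold at $x_1$, and hence on $[x_1,\infty)$. By uniqueness, $u(x)$ is given on this whole interval by the same rational functions.

By (3), $\omega_q$ is a bounded rational function. Its derivative is therefore zero, or has a denominator whose degree exceeds that of its numerator by at least two. The bound on the coefficients gives $|\omega_q'(x)|\le2^{\mathrm{poly}}/x^2$ for $x\ge2^{\mathrm{poly}}$. Thus (4) holds with $N_0=2^{\mathrm{poly}}/\eta$. ∎

### A.2 Proof of Part 3 of Theorem 7

Let $M$ be a two-counter machine without coins. We use five registers $Y,R_1,\bar R_1,R_2,\bar R_2$. A faithful simulation keeps the contents of $Y$, $R_j$ and $\bar R_j$ in the ratio $1:16^{c_j}:16^{-c_j}$.

*Construction.* Before each step, a lottery selects the next operation of $M$ with probability $1/64$, and a *reset* otherwise.

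- Incrementing $c_j$ is a plain step with multiplier $256$ for $R_j$, multiplier $1$ for $\bar R_j$, and $16$ for the other registers. Decrementing $c_j$ exchanges the roles of $R_j$ and $\bar R_j$.
- Asserting $c_j\ge0$ is the step $[Y\le R_j]$. Asserting $c_j\le0$ is the step $[Y\le\bar R_j]$.
- Halting leads to the sink.
- A reset is a step with one recipe, which takes a token of $Y$ and adds $16$ tokens to each of the five registers. It sends $M$ back to its first instruction, and $c_1,c_2$ are again counted from zero.

After each step the play continues with probability $1/16$ and otherwise enters the sink. So all strategies terminate almost surely.

*If $M$ does not halt.* Start at the first instruction with one token in each input. Max resolves all tests correctly and ignores surplus tokens. After $t$ steps he has at least $16^t$, $16^{t+c_j}$ and $16^{t-c_j}$ tokens in the inputs of $Y$, $R_j$ and $\bar R_j$, respectively. The next step takes place with probability $16^{-t}$ and lasts at least $16^t$ transitions. Hence $\mathcal L(2)=\infty$.

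*If $M$ halts after $h$ instructions.* Start in any control state with all counters equal to $n$, and fix a strategy of Max. Within $O(n)$ transitions the play ends or reaches the lottery before a step, with all contents $O(n)$. We number the steps from there, starting at $0$.

Let $y_t$ be the expected content of $Y$ before step $t$. Let $x_t$ be the expectation of the largest of the other four contents at that moment. Contents count as $0$ once the sink has been entered. Then
$$\mathbb E(T)\le O(n)+C\sum_{t\ge0}\bigl(16^{-t}+x_t+y_t\bigr).$$
Every step multiplies $X_Y$ by at most $16$, so $y_{t+1}\le y_t$. An operation multiplies any other content by at most $256$, and a reset adds at most $16X_Y$ to it. Hence
$$x_{t+1}\le\frac1{16}\Bigl(\frac{256}{64}\,x_t+x_t+16y_t\Bigr)\le\frac{x_t}2+y_t.\tag{7}$$

Put $H=2h+2$, and think of the choices between operations and resets as drawn in advance. With a fixed probability $\delta>0$, independent of the past, the next $H$ choices are one reset followed by $2h+1$ operations. In that case Max either reaches the halting instruction, and so the sink, or makes a false assertion.

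Let $y$ be the content of $Y$ before this block, and let $x$ be the largest other content. After $l\ge1$ steps of the block,
$$X_Y\le16^ly,\qquad X_{R_j}\le16^{l-1+c_j}(16y+x),\qquad X_{\bar R_j}\le16^{l-1-c_j}(16y+x).$$
If the next step is a false assertion $[Y\le S]$, then $X_S\le16^{l-2}(16y+x)$. Lemma 8(2) gives
$$X'_Y\le16^ly+16^{l-1}(16y+x)=16^{l+1}\Bigl(\frac y8+\frac x{256}\Bigr).$$
So $X_Y\le16^H(y/8+x/256)$ at the end of the block, which is reached with probability at most $16^{-H}$. On every other sequence of choices, the expected content of $Y$ does not increase. Therefore
$$y_{t+H}\le(1-\delta)\,y_t+\delta\Bigl(\frac{y_t}8+\frac{x_t}{256}\Bigr).\tag{8}$$

Let $S_x$ and $S_y$ be the sums of $x_t$ and $y_t$ over $t\le t_0$. By (7), $S_x\le2x_0+2S_y$. By (8),
$$S_y\le Hy_0+\Bigl(1-\frac{7\delta}8\Bigr)S_y+\frac{\delta}{256}S_x\le Hy_0+x_0+\Bigl(1-\frac\delta2\Bigr)S_y .$$
Thus $S_y\le2(Hy_0+x_0)/\delta$. Both sums are $O(n)$, uniformly in $t_0$ and in the strategy. So $\mathcal L(n)=O(n)$. ∎

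### A.3 Proof of Part 2 of Theorem 7 for three counters

Let $z_0,z_1,z_2$ be the numbers of tokens in the three counters. For weights $w_0,w_1,w_2\in\{1,\dots,6\}$, put $\ell=w_0z_0+w_1z_1+w_2z_2$. The *exam* with these weights is a gadget controlled by Max. It has two phases.

In the first phase, Max may repeatedly trade $w_0$ tokens of a counter $j\in\{1,2\}$ for $w_j$ tokens of counter $0$. This preserves $\ell$. Then one token is added to counter $1$.

The second phase consists of passes, each of which costs one token of counter $0$. In odd passes Max may repeatedly trade one token of counter $1$ for $2^{w_0}$ tokens of counter $2$. In even passes counters $1$ and $2$ exchange roles.

*The longest duration of the exam is between $2^\ell/C$ and $C2^\ell$.* The first phase takes at most $C(\ell+1)$ transitions. If its trades leave $(z_0,z_1,z_2)$, the second phase takes at most
$$C(1+z_1+z_2)\,2^{w_0z_0}\le C2^\ell$$
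transitions. Conversely, Max can trade until $z_1,z_2<w_0$, so that $w_0z_0\ge\ell-C$. Complete passes then take at least $2^{w_0z_0}$ transitions.

Now let $M$ be a two-counter machine without coins, and let $\kappa\ge1$. The game starts with $\kappa$ tokens in each counter. Incrementing $c_1$ adds $(0,2\kappa,\kappa)$ tokens, and decrementing it adds $(2\kappa,0,\kappa)$. The operations on $c_2$ are symmetric, and an assertion adds $(\kappa,\kappa,\kappa)$. After $t$ operations,
$$z_0=\kappa(t+1-c_1-c_2),\qquad z_1=\kappa(t+1+c_1),\qquad z_2=\kappa(t+1+c_2).$$
After each operation the play continues with probability $2^{-12\kappa}$ and otherwise enters the sink. The expected time spent outside the exams is thus $O(\kappa)$.

When the play continues after an assertion, Min may either proceed or start an exam. Halting always starts an exam. The weights are as follows, with the assertions on $c_2$ treated symmetrically.

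| Occasion | Weights | $\ell$ after $t$ operations |
|---|---|---|
| assert $c_1\ge0$ | $(3,6,3)$ | $12\kappa(t+1)+3\kappa c_1$ |
| assert $c_1\le0$ | $(5,2,5)$ | $12\kappa(t+1)-3\kappa c_1$ |
| halt | $(4,4,4)$ | $12\kappa(t+1)$ |

Suppose $M$ halts, and let Max resolve all tests correctly. Fix the choices of Min. On the play where all lotteries continue, an exam starts after some number $t$ of operations, with $\ell\ge12\kappa(t+1)$. This play has probability $2^{-12\kappa t}$. So the value is at least $2^{12\kappa}/C$.

Now let Min start an exam at the first false assertion, and at no earlier assertion. Such an exam has $\ell\le12\kappa(t+1)-3\kappa$. This strategy guarantees $\mathbb E(T)\le C2^{12\kappa}$ for every $M$, so the value is always finite. If $M$ does not halt, the halting exam is never reached, and the strategy guarantees $\mathbb E(T)\le C2^{9\kappa}$.

The values in the two cases differ by a factor of at least $2^{3\kappa}/C^2$. For large $\kappa$ this exceeds $\lambda^2$, so an approximation within the factor $\lambda$ would decide the halting problem. ∎
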